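# The injectivity radius of flag manifolds beyond the normal metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garnier computed the injectivity radius of a full flag manifold for its normal metric, which is unique up to scale. We compute it for large families of non-normal metrics. On real, complex and quaternionic flag manifolds we treat all metrics whose weights satisfy the triangle inequality. In every Lie type we treat all invariant Kähler metrics, and a set of 2-pinched metrics with nonempty interior. We also treat all simply connected normal homogeneous spaces of positive Euler characteristic.

## 1. Introduction

Let $K$ be a compact connected simple Lie group with an invariant inner product $\langle\,,\rangle$ on $\mathfrak k$. Let $H\subsetneq K$ be a closed connected subgroup containing a maximal torus $T$. Put $M=K/H$, $o=eH$ and $\mathfrak m=\mathfrak h^\perp$. We regard roots as real linear forms on $\mathfrak t$ and write $\alpha_0$ for a long root. For minus the Killing form, $|\alpha_0|^2=1/h^\vee$, where $h^\vee$ is the dual Coxeter number.

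The space $\mathfrak m$ is a sum of root planes $\mathfrak m_\alpha$. Every invariant metric has the form
$$g=\sum_\alpha x_\alpha\langle\,,\rangle|_{\mathfrak m_\alpha},\qquad x_\alpha>0 .$$
The *normal* metric $g_0$ has all $x_\alpha=1$. We write $x_{\min},x_{\max}$ for the extreme weights.

The component through $o$ of the fixed set of the torus $\exp(\ker\alpha)$ is an orientable totally geodesic surface tangent to $\mathfrak m_\alpha$. It is a round sphere $S_\alpha$ of radius $r_\alpha=\sqrt{x_\alpha}/|\alpha|$. Put $r(g)=\min_\alpha r_\alpha$. Then $\max\sec\ge r(g)^{-2}$ and $\operatorname{inj}\le\pi r(g)$. We study when equality holds:
$$\max\sec(M,g)=r(g)^{-2},\qquad \operatorname{inj}(M,g)=\pi\, r(g).\tag{$\star$}$$

### Previous results

* Garnier [G] proved $(\star)$ for $H=T$ and $g=g_0$. This is his formula $\operatorname{inj}(K/T)=\pi\sqrt{h^\vee}$.
* The injectivity radius is known for symmetric spaces (see Yang [Y]), and Püttmann [P2] treated the manifolds of flags in the projective planes. No novelty is claimed for these spaces.
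* Larotonda [La, Theorem 1.1] proved that on complex partial flag manifolds, the geodesics given by minimal liftings minimize up to length $\pi/2$, for every normalized unitarily invariant norm. For the Frobenius norm, Theorem A gives the optimal value $\pi/\sqrt2$.
* Li and Petersen [LP, Theorem 1.1] proved that every invariant Kähler metric on a generalized flag manifold has positive holomorphic sectional curvature. Lee [Le] gave a second proof.
* For Stiefel manifolds, Stoye, Mataigne, Absil and Zimmermann [SMAZ] found the injectivity radius on part of a one-parameter family of metrics.

I know of no earlier exact result for multi-parameter families of metrics on flag manifolds of arbitrary rank.

### New results

Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $n=n_1+\dots+n_m$ with $m\ge2$. Consider
$$F=U(n,\mathbb F)\big/\big(U(n_1,\mathbb F)\times\dots\times U(n_m,\mathbb F)\big),\qquad \langle X,Y\rangle=\operatorname{Re}\operatorname{tr}X^*Y .$$
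Its tangent space $\mathfrak m$ consists of the skew-Hermitian block matrices $(X_{ij})$ with $X_{ii}=0$. Weights $x_{ij}=x_{ji}>0$ define the invariant metric
$$g_x(X,X)=\sum_{i\ne j}x_{ij}|X_{ij}|^2 .$$
For $\mathbb F=\mathbb C,\mathbb H$ these are all the invariant metrics.

**Theorem A.** *Suppose that $x_{ik}\le x_{ij}+x_{jk}$ for all distinct $i,j,k$. Then*
$$\sec(F,g_x)\le \frac2{x_{\min}},\qquad \operatorname{inj}(F,g_x)=\pi\sqrt{\frac{x_{\min}}2}.$$
*In particular $(\star)$ holds for $\mathbb F=\mathbb C,\mathbb H$, where all roots of $\mathfrak m$ have $|\alpha|^2=2$.*

These weights form a cone of full dimension $\binom m2$, with the normal metric in its interior. For $m\ge3$ the ratio $x_{\max}/x_{\min}$ is unbounded on it.

**Theorem B.** *For $K$ of any type and any $H$ as above, $(\star)$ holds in each of the following cases.*

* **(a)** *$x_{\max}\le 2x_{\min}$, and $x_{\min}$ is attained at a long root. The second condition is automatic in types $A,D,E$.*
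* **(b)** *$M$ is a generalized flag manifold and $g$ is Kähler for an invariant complex structure.*
* **(c)** *$g=g_0$.*

Garnier's theorem is the case $H=T$ of (c). Every compact simply connected normal homogeneous space of positive Euler characteristic is a Riemannian product of spaces as in (c). So its injectivity radius is also determined.

**Theorem C.** *Every invariant metric on $K/H$ satisfies*
$$\frac{\pi\,x_{\min}}{|\alpha_0|\sqrt{x_{\max}}}\le\operatorname{inj}(M,g)\le\pi\,r(g).$$

Section 7 shows that $(\star)$ fails for some metrics, and that the order $x_{\max}^{-1/2}$ in Theorem C is optimal.

## 2. Standard tools

Write $g=\langle A\,\cdot,\cdot\rangle$ on $\mathfrak m$. The following facts hold on any compact homogeneous space.

**Geodesics.** Let $\gamma$ be a horizontal curve in $K$, that is, $u=\gamma^{-1}\gamma'\in\mathfrak m$. Its projection to $M$ is a geodesic if and only if
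$$Au'=[Au,u],\quad\text{equivalently,}\quad \operatorname{Ad}_\gamma(Au)\text{ is constant}.\tag{1}$$

**Curvature** ([B, Theorem 7.30], in the form used in [P1]). For $X,Y\in\mathfrak m$ put
$$Z=[X,Y],\qquad B(X,Y)=\tfrac12\big([X,AY]+[Y,AX]\big).$$
Then $B(X,Y)\in\mathfrak m$, and $\mathcal R=g(R(X,Y)Y,X)$ is given by
$$\begin{aligned}\mathcal R={}&\tfrac12\langle[AX,Y]+[X,AY],Z\rangle-\tfrac34\langle AZ_{\mathfrak m},Z_{\mathfrak m}\rangle\\&+\langle A^{-1}B(X,Y),B(X,Y)\rangle-\langle A^{-1}B(X,X),B(Y,Y)\rangle .\end{aligned}\tag{2}$$

**Klingenberg's lemma** ([CE, Chapter 5]). If a compact manifold has $\sec\le r^{-2}$ and all its nonconstant closed geodesics have length at least $2\pi r$, then $\operatorname{inj}\ge\pi r$.

As in [G] and [SMAZ], the work lies in verifying these two hypotheses with sharp constants.

## 3. Proof of Theorem A

Scale the metric so that $x_{\min}=1$. Throughout we use $|PQ|\le|P||Q|$ for matrices over $\mathbb F$.

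### 3.1. Two inequalities

**Lemma 1.** *Let $p_{ij}=p_{ji}\ge0$ and $p_{ii}=0$. Then*
$$2\sum_i\Big(\sum_jp_{ij}\Big)^2+\sum_{i\ne k}\Big(\sum_j\sqrt{p_{ij}p_{jk}}\Big)^2\le\Big(\sum_{i,j}p_{ij}\Big)^2 .$$

*Proof.* Put $d_i=\sum_jp_{ij}$. Only $j\ne i,k$ contribute to the second sum. By Cauchy–Schwarz it is at most
$$\sum_{i\ne k}(d_i-p_{ik})(d_k-p_{ik})=\Big(\sum_i d_i\Big)^2-3\sum_i d_i^2+\sum_{i,k}p_{ik}^2 .$$
Now use $\sum_kp_{ik}^2\le d_i^2$. ∎

**Lemma 2.** *Let $a,b,c,d,e\ge1$ satisfy $|a-b|\le e\le a+b$ and $|c-d|\le e\le c+d$. Put*
$$S=a+b+c+d-3e,\qquad D=\frac{|a-b|\,|c-d|}{e},\qquad G=\sqrt{abcd}.$$
*Then $D\le G$ and $|S|+D\le2G$.*

*Proof.* By symmetry assume $\delta:=a-b\ge\delta':=c-d\ge0$. Since $\delta\le e$, we have $D\le\delta'\le\sqrt{ac}\le G$.

Using $D\le\delta'$, $\delta\le e$ and $b,d,e\ge1$, we get
$$S+D\le 2b+2d-2e+2\delta'\le2(b+d-1+\delta')\le2(bd+\delta').$$
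Also $ac\ge(b+\delta')(d+\delta')\ge(\sqrt{bd}+\delta')^2$, so $G\ge bd+\delta'$. Hence $S+D\le2G$.

Finally, $2e\le a+b+c+d$ gives $-S+D\le f(e)$, where $f(t)=t+\delta\delta'/t$. This function increases for $t\ge\sqrt{\delta\delta'}$, and
$$\sqrt{\delta\delta'}\le e\le s:=\sqrt{(a+b)(c+d)}.$$
Therefore
$$-S+D\le f(s)=\frac{2(ac+bd)}s\le2\sqrt{\frac{a^2+b^2}{a+b}\cdot\frac{c^2+d^2}{c+d}}\le2\sqrt{ac}\le2G.\qquad∎$$

### 3.2. The curvature bound

Let $X,Y$ be $g_x$-orthonormal. Put
$$v_{ij}=\big(|X_{ij}|^2+|Y_{ij}|^2\big)^{1/2},\qquad p_{ij}=x_{ij}v_{ij}^2,\qquad p_{ii}=0 .$$
Then $\sum_{i,j}p_{ij}=2$. Expanding the inner products in (2) by blocks gives $\mathcal R=\sum_{i,k}\mathcal R_{ik}$.

Fix $i,k$. For $j\ne i,k$ put $\rho_j=v_{ij}v_{jk}$ and
$$\omega_j=X_{ij}Y_{jk}-Y_{ij}X_{jk},\qquad \sigma_j=\big(X_{ij}Y_{jk}+Y_{ij}X_{jk},\ X_{ij}X_{jk}-Y_{ij}Y_{jk}\big).$$
Here $\sigma_j$ is a pair of matrices, with the Euclidean norm. Cauchy–Schwarz and the parallelogram law give
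$$|\omega_j|\le\rho_j,\qquad|\omega_j|^2+|\sigma_j|^2\le2\rho_j^2 .\tag{3}$$
With $a_j=x_{ij}$ and $b_j=x_{jk}$, matrix multiplication gives
$$Z_{ik}=\sum_j\omega_j,\qquad\big([AX,Y]+[X,AY]\big)_{ik}=\sum_j(a_j+b_j)\omega_j,$$
$$\big(2B(X,Y),\ B(X,X)-B(Y,Y)\big)_{ik}=\sum_j(b_j-a_j)\sigma_j .$$

*Diagonal blocks.* If $i=k$, only the first term of (2) contributes. Since $x_{ij}\ge1$,
$$\mathcal R_{ii}=\Big\langle\sum_jx_{ij}\omega_j,\sum_j\omega_j\Big\rangle\le\Big(\sum_jp_{ij}\Big)^2 .\tag{4}$$

*Off-diagonal blocks.* Let $i\ne k$ and $e=x_{ik}$. Apply $-\langle P,Q\rangle\le\frac14|P-Q|^2$ to the last term of (2). This gives
$$\begin{aligned}4\mathcal R_{ik}&\le\sum_{j,l}(a_j+b_j+a_l+b_l-3e)\langle\omega_j,\omega_l\rangle+\frac1e\Big|\sum_j(b_j-a_j)\sigma_j\Big|^2\\&\le\sum_{j,l}\Big(|S_{jl}|\,|\omega_j||\omega_l|+D_{jl}\,|\sigma_j||\sigma_l|\Big).\end{aligned}$$
Here $S_{jl},D_{jl},G_{jl}$ are the quantities of Lemma 2 for $(a_j,b_j,a_l,b_l,e)$. The hypotheses of that lemma hold by the triangle inequality.

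By (3), $|\omega_j||\omega_l|=\theta\rho_j\rho_l$ for some $\theta\in[0,1]$. By (3) and Cauchy–Schwarz, $|\sigma_j||\sigma_l|\le(2-\theta)\rho_j\rho_l$. So the $(j,l)$ summand is at most
$$\Big(\theta\big(|S_{jl}|+D_{jl}\big)+2(1-\theta)D_{jl}\Big)\rho_j\rho_l\le2G_{jl}\rho_j\rho_l .$$
Since $\sqrt{a_jb_j}\,\rho_j=\sqrt{p_{ij}p_{jk}}$, we obtain
$$\mathcal R_{ik}\le\frac12\Big(\sum_j\sqrt{p_{ij}p_{jk}}\Big)^2 .\tag{5}$$
Summing (4) and (5) and applying Lemma 1 gives $\mathcal R\le\frac12\cdot2^2=2$.

### 3.3. Closed geodesics

We bound the acceleration in a Euclidean embedding, an idea also used for Stiefel manifolds in [SMAZ].

Take a unit-speed closed geodesic of length $L$, with horizontal lift $\gamma$ and $u=\gamma^{-1}\gamma'$. Then $|u|\le1$. Let $P_i$ be the projection onto the $i$-th block. The matrices $\Pi_i=\gamma P_i\gamma^{-1}$ depend only on the point of $F$, so they are smooth and $L$-periodic. Wirtinger's inequality for the mean-zero functions $\Pi_i'$ gives
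$$\Big(\frac{2\pi}L\Big)^2\int_0^L\sum_i|\Pi_i'|^2\le\int_0^L\sum_i|\Pi_i''|^2 .\tag{6}$$

Since $\gamma^{-1}\Pi_i'\gamma=[u,P_i]$, we have $\sum_i|\Pi_i'|^2=2|u|^2$. Next,
$$\gamma^{-1}\Pi_i''\gamma=[u',P_i]+u^2P_i+P_iu^2-2uP_iu .$$
Decompose this matrix with respect to $P_i$ and $1-P_i$, using $P_iuP_i=0$. The diagonal blocks are $2P_iu^2P_i$ and $-2uP_iu$, and both have norm $2|(u^2)_{ii}|$. The other blocks are $(1-P_i)(u'+u^2)P_i$ and its adjoint. As $u'$ is skew-Hermitian and $u^2$ is Hermitian, the cross terms cancel on summing over $i$:
$$\sum_i|\Pi_i''|^2=8\sum_i|(u^2)_{ii}|^2+2\sum_{i\ne k}\big(|u'_{ik}|^2+|(u^2)_{ik}|^2\big).$$

By (1),
$$u'_{ik}=\sum_{j\ne i,k}\frac{x_{ij}-x_{jk}}{x_{ik}}\,u_{ij}u_{jk},$$
and the coefficients lie in $[-1,1]$. So $|u'_{ik}|$ and $|(u^2)_{ik}|$ are both at most $\sum_j|u_{ij}||u_{jk}|$. Lemma 1 with $p_{ij}=|u_{ij}|^2$ now gives
$$\sum_i|\Pi_i''|^2\le4|u|^4\le4|u|^2 .$$
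Hence (6) yields $L\ge\sqrt2\,\pi$. By Klingenberg's lemma, $\operatorname{inj}\ge\pi/\sqrt2$.

For the reverse inequality, choose indices $a,b$ in blocks $i,j$ with $x_{ij}=1$, and put $X=E_{ab}-E_{ba}$. By (1), $e^{tX}o$ for $0\le t\le\pi$ is a closed geodesic of length $\sqrt2\,\pi$. So $\operatorname{inj}\le\pi/\sqrt2$. This proves Theorem A. ∎

## 4. Proofs of Theorems B(a) and C

In this section we scale $\langle\,,\rangle$ so that $|\alpha_0|=1$, and scale $g$ so that $x_{\min}=1$.

### 4.1. Curvature

**Lemma 3.** *Let $X\in\mathfrak k$ be a unit vector. Then $|[X,V]|\le|V|$ for all $V$. For orthonormal $V_1,V_2,V_3$,*
$$\sum_{i=1}^3|[X,V_i]|^2\le\frac{19}8 .$$

*Proof.* Conjugate $X$ into $\mathfrak t$. The eigenvalues of $-(\operatorname{ad}X)^2$ are zeros and the numbers $\alpha(X)^2\le1$, twice for each positive root. This proves the first claim.

The sum is at most the sum of the three largest eigenvalues. This equals $2\alpha(X)^2+\beta(X)^2$ for some distinct positive roots $\alpha,\beta$ (omit $\beta$ in rank one). It is at most the norm of the Gram matrix of $\sqrt2\,\alpha$ and $\beta$. Since $|\langle\alpha,\beta\rangle|\le\frac12$, that norm is at most
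$$\left\|\begin{pmatrix}2&1/\sqrt2\\1/\sqrt2&1\end{pmatrix}\right\|=\frac{3+\sqrt3}2<\frac{19}8.\qquad∎$$

**Proposition 4.** *If $1\le A\le2$, then $\sec\le1$.*

*Proof.* In a given plane, choose a basis $X,Y$ that is orthonormal for $\langle\,,\rangle$ and orthogonal for $g$. Write
$$AX=aX+X',\qquad AY=bY+Y',$$
with $X',Y'\in\mathfrak m$ orthogonal to both $X$ and $Y$. We must show $\mathcal R\le ab$. Put
$$\varepsilon=\frac{a+b}2-1,\qquad\delta=\frac{b-a}2,\qquad\nu=\frac{|X'|^2+|Y'|^2}2 .$$
The inequality $(A-1)(2-A)\ge0$ gives $|X'|^2\le(a-1)(2-a)$, and likewise for $Y'$. Hence
$$|\delta|\le\varepsilon,\qquad\nu+\delta^2\le\varepsilon(1-\varepsilon)\le\tfrac14,\qquad ab\ge1+\varepsilon+\nu+2\varepsilon^2 .\tag{7}$$

Define $t,s\ge0$ by $|Z|^2=1-t^2$ and $|Z_{\mathfrak m}|=s$. Choose a unit vector $N\in\mathfrak h$ with $\langle Z,N\rangle=|Z_{\mathfrak h}|$. Then
$$|[X,N]|^2\ge\langle[X,N],Y\rangle^2=1-t^2-s^2 .$$
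Let $V\in\mathfrak m$ be a unit vector orthogonal to $X$ and $Y$. Lemma 3, applied to the triple $Y,N,V$, gives
$$|[X,V]|^2\le\kappa:=\min\{1,\ \tfrac38+2t^2+s^2\}.\tag{8}$$
The same bound holds for $|[Y,V]|^2$.

The form $q(U,V)=\langle U,V\rangle-\langle[U,Y],[V,Y]\rangle$ is positive semidefinite, and $q(X,X)=t^2$. So
$$|\langle[X',Y],Z\rangle|=|q(X',X)|\le t|X'| .$$
Similarly $|\langle[X,Y'],Z\rangle|\le t|Y'|$. The first term of (2) is therefore at most $(1+\varepsilon)(1-t^2)+t\sqrt\nu$.

The vector $B(X,Y)=\delta Z+\frac12([X,Y']+[Y,X'])$ equals its projection to $\mathfrak m$. Also $B(X,X)=[X,X']$ and $B(Y,Y)=[Y,Y']$. Thus (8) gives
$$|B(X,Y)|\le|\delta|s+\sqrt{\kappa\nu},\qquad|B(X,X)|\,|B(Y,Y)|\le\kappa\nu .$$
Insert these bounds in (2), using $A\ge1$ and both upper bounds on $\kappa$:
$$\begin{aligned}\mathcal R&\le(1+\varepsilon)(1-t^2)+t\sqrt\nu-\tfrac34s^2+\delta^2s^2+2|\delta|s\sqrt\nu+2\kappa\nu\\&\le1+\varepsilon+\tfrac34\nu+\Big[t\sqrt\nu-ct^2\Big]+\Big[2|\delta|s\sqrt\nu-\big(\tfrac34-\delta^2-2\nu\big)s^2\Big],\end{aligned}$$
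where $c=1+\varepsilon-4\nu\ge1-3\varepsilon+4\varepsilon^2>0$.

By (7), $\frac34-\delta^2-2\nu\ge\frac14$. So the second bracket is at most $4\delta^2\nu\le\varepsilon^2$.

The first bracket is at most $\nu/(4c)$. We claim that $\nu/(4c)\le\nu/4+\varepsilon^2$, which is equivalent to
$$(4\nu-\varepsilon)(\nu+4\varepsilon^2)\le4\varepsilon^2 .$$
This is clear if $4\nu\le\varepsilon$. Otherwise (7) bounds the left side by
$$\varepsilon^2(3-4\varepsilon)(1+3\varepsilon)=\varepsilon^2(3+5\varepsilon-12\varepsilon^2)\le4\varepsilon^2 .$$

Altogether $\mathcal R\le1+\varepsilon+\nu+2\varepsilon^2\le ab$. ∎

### 4.2. An inequality for paths

We first show that
$$\operatorname{inj}(M,g_0)\ge\pi .\tag{9}$$
The argument is a variant of Garnier's. Suppose that $X\in\mathfrak m$, $|X|<2\pi$ and $e^X\in H$. Since $H$ is connected, $e^X$ lies in a maximal torus $T'$ of $H$, which is also maximal in $K$. The eigenvalues of $\operatorname{ad}X$ have modulus less than $2\pi$, so
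$$\mathfrak t'\subset\ker(e^{\operatorname{ad}X}-1)=\ker\operatorname{ad}X .$$
Thus $X\in\mathfrak t'\cap\mathfrak m=0$. So nonconstant closed $g_0$-geodesics have length at least $2\pi$. Proposition 4 and Klingenberg's lemma give (9).

The next lemma lets us use (9) for other metrics. It is suggested by Terng and Thorbergsson's description of $K$ as a quotient of a Hilbert space of paths [TT].

**Lemma 5.** *Let $\eta:[0,1]\to K$ be smooth, with $\eta(0)=e$ and $\eta(1)\in H$. For every $\mu\in\mathfrak m$,*
$$2\pi\int_0^1\langle\mu,\eta'\eta^{-1}\rangle\le|\mu|\int_0^1|\eta'\eta^{-1}|^2 .$$

*Proof.* By homogeneity assume $|\mu|=\pi$. The path $e^{-t\mu}\eta(t)$ has speed $|\eta'\eta^{-1}-\mu|$ in the bi-invariant metric. Its projection joins $o$ to $e^{-\mu}o$, and by (9) these points are at $g_0$-distance $\pi$. Hence $\int_0^1|\eta'\eta^{-1}-\mu|^2\ge\pi^2$. Expanding the square gives the claim. ∎

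### 4.3. Proof of Theorem B(a)

Here $1\le A\le2$ and $r(g)=1$. By Proposition 4 and Klingenberg's lemma, it suffices to show that a closed geodesic of length $L>0$ has $L\ge2\pi$.

Translate it to start at $o$ and parametrize it on $[0,1]$. Let $\gamma$ be its horizontal lift with $\gamma(0)=e$, and put $u=\gamma^{-1}\gamma'$. By (1), $\mu=\operatorname{Ad}_\gamma(Au)$ is constant and equals $Au(0)\in\mathfrak m$. At every time,
$$|\mu|=|Au|,\qquad\langle\mu,\gamma'\gamma^{-1}\rangle=\langle Au,u\rangle=L^2 .$$
Lemma 5 therefore gives
$$2\pi L^2\le\int_0^1|Au|\,|u|^2 .$$
Put $y=L^2/|u|^2$. We have $A^2\le3A-2$ and $y^3-3y+2=(y-1)^2(y+2)\ge0$. Hence
$$|Au|^2\le(3y-2)|u|^2\le y^3|u|^2 .$$
So $|Au|\,|u|^2\le L^3$, and $L\ge2\pi$. ∎

### 4.4. Proof of Theorem C

Only the lower bound needs proof. Take a geodesic on $[0,1]$ starting at $o$, of length $L\le\pi/\sqrt{x_{\max}}$. Define $\gamma,u,\mu$ as above. Then $|\mu|^2\le x_{\max}L^2\le\pi^2$.

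Take any smooth curve with the same endpoints. Let $\beta$ be its horizontal lift with $\beta(1)=\gamma(1)$, and put $w=\beta^{-1}\beta'$. The path $\eta=\gamma\beta^{-1}\beta(0)$ runs from $e$ to $\beta(0)\in H$, and $\eta'\eta^{-1}=\operatorname{Ad}_\gamma(u-w)$. Lemma 5 and $A\ge1$ give
$$2\int_0^1\langle Au,u-w\rangle\le\int_0^1|u-w|^2\le\int_0^1\langle A(u-w),u-w\rangle .$$
Expanding gives $\int\langle Au,u\rangle\le\int\langle Aw,w\rangle$. The geodesic minimizes energy, hence length. ∎

## 5. Proof of Theorem B(b)

We use two results from the literature.

* Every invariant Kähler metric on a compact generalized flag manifold has positive holomorphic sectional curvature [LP, Theorem 1.1].
* On a compact Kähler manifold of positive holomorphic sectional curvature, the injectivity radius equals the conjugate radius [XY, Proposition 3.2].

By Rauch comparison, it then suffices to prove $\sec\le r^{-2}$, where $r=r(g)$. Put $h(V)=g(R(V,JV)JV,V)\ge0$.

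**Complex planes.** We use the embedding by fundamental representations, as [LP] do for the Kähler–Einstein metric. Choose positive roots compatible with $J$, and set $x_\alpha=0$ on the roots of $H$. The coefficients of a closed invariant $(1,1)$-form are additive on positive roots [B, Chapter 8]. Such a form is therefore determined by its coefficients at the simple roots $\alpha_i$ that are not roots of $H$.

For each such $\alpha_i$, let $f_i:M\to\mathbb P(V_i)$ be the equivariant holomorphic map given by the corresponding fundamental representation. Give $\mathbb P(V_i)$ the Fubini–Study metric of holomorphic sectional curvature $1$. The map $f_i$ sends $S_{\alpha_i}$ isomorphically onto a line, which is a unit sphere, and it collapses $S_{\alpha_j}$ for $j\ne i$. Hence
$$g=\sum_ir_{\alpha_i}^2\,f_i^*g_{FS}.$$
So $M$ is holomorphically and isometrically immersed in a product of projective spaces with holomorphic sectional curvature at most $r^{-2}$. The Gauss equation gives $h(V)\le r^{-2}|V|_g^4$.

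**Arbitrary planes.** We use a polarization argument of the classical kind (compare [BG]). For $g$-orthonormal $X,Y$ put $U=\frac12(X-JY)$ and $V=\frac12(X+JY)$. Then $|U|_g^2+|V|_g^2=1$ and
$$X\wedge Y=U\wedge JU-V\wedge JV-(U\wedge JV+JU\wedge V).$$
The last term is $J$-anti-invariant, so the Kähler curvature operator annihilates it. Thus
$$\sec(X,Y)=h(U)+h(V)-2b,\qquad b=g(R(U,JU)JV,V).$$
For $\lambda>0$, the Kähler symmetries give
$$0\le\frac1{2\pi}\int_0^{2\pi}h\big(\lambda U+\lambda^{-1}e^{\theta J}V\big)\,d\theta=\lambda^4h(U)+\lambda^{-4}h(V)+4b .$$
Taking the infimum over $\lambda$ yields $-2b\le\sqrt{h(U)h(V)}$. Therefore
$$\sec(X,Y)\le r^{-2}\big(|U|_g^4+|V|_g^4+|U|_g^2|V|_g^2\big)\le r^{-2}.\qquad∎$$

## 6. Proof of Theorem B(c)

If $\mathfrak m$ contains a long root plane, part (a) applies. Otherwise the roots of $H$ form a proper closed subsystem containing all long roots. Inspecting $B_n,C_n,F_4,G_2$ shows that $M$ is one of
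$$S^{2n},\quad G_2/SU(3)=S^6,\quad F_4/\mathrm{Spin}(9),\quad Sp(n)\Big/\prod_i Sp(n_i),\quad F_4/\mathrm{Spin}(8).$$

The first three are isotropy irreducible, so they carry their rank-one symmetric metrics. All their geodesics are closed, with prime length $2\operatorname{inj}=2\pi/\sqrt{\max\sec}$. A great circle of $S_\alpha$ shows that this length is $2\pi r(g_0)$. The fourth family is covered by Theorem A.

It remains to treat $F_4/\mathrm{Spin}(8)$. Scale so that short roots have length $1$, so $r(g_0)=1$. We have $\mathfrak m=\mathfrak n_1\oplus\mathfrak n_2\oplus\mathfrak n_3$, the sum of the three 8-dimensional $\mathrm{Spin}(8)$-modules. They satisfy $[\mathfrak n_i,\mathfrak n_i]\subset\mathfrak h$ and $[\mathfrak n_i,\mathfrak n_j]\subset\mathfrak n_k$ for distinct $i,j,k$.

The group $H$ is transitive on the unit sphere of $\mathfrak n_i$. So each unit vector there is $K$-conjugate to a short root, viewed in $\mathfrak t$. Its adjoint operator therefore has norm $1$.

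Let $X,Y\in\mathfrak m$ be orthonormal, with components $X_i,Y_i\in\mathfrak n_i$. Put $p_i=\frac12(|X_i|^2+|Y_i|^2)$, so that $\sum p_i=1$. The $\mathfrak n_k$-component of $Z=[X,Y]$ has norm at most
$$|X_i||Y_j|+|X_j||Y_i|\le2\sqrt{p_ip_j}.$$
After conjugating by $H$, we may assume $Z_{\mathfrak h}\in\mathfrak t$. Then $Z_{\mathfrak h}=\sum_\alpha[X_\alpha,Y_\alpha]=\sum_\alpha c_\alpha\alpha$, and the $|c_\alpha|$ belonging to $\mathfrak n_i$ sum to at most $p_i$. Distinct positive short roots satisfy $|\langle\alpha,\beta\rangle|\le\frac12$. By (2),
$$\sec(X,Y)=|Z_{\mathfrak h}|^2+\tfrac14|Z_{\mathfrak m}|^2\le\Big(\sum_ip_i^2+\sum_{i<j}p_ip_j\Big)+\sum_{i<j}p_ip_j=1 .$$

Now suppose that $X\in\mathfrak m$, $|X|<2\pi$ and $e^X\in H$. After conjugating by $H$, we may assume $e^X\in T$. Then $e^X$ fixes the zero weight space $V_0$ of the 26-dimensional representation. The nonzero weights are the short roots, so the eigenvalues of $X$ have modulus less than $2\pi$. Hence $X$ annihilates $V_0$.

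The space $V_0$ consists of the traceless diagonal elements of the Albert algebra, and its annihilator is $\mathfrak{spin}(8)=\mathfrak h$. So $X=0$, and Klingenberg's lemma finishes the proof. ∎

## 7. Scope of the formula

**Some hypothesis is necessary.** On $U(3)/T$ take $x_{12}=x\ge1$ and $x_{13}=x_{23}=1$, so that $r(g_x)=1/\sqrt2$. The real flag manifold is totally geodesic, being the fixed set of complex conjugation. In it, (2) shows that every plane containing $X=E_{12}-E_{21}$ has curvature $x/8$. The geodesic $e^{tX}o$ therefore has a conjugate point at distance $\pi\sqrt{8/x}$. Together with Theorem C, this gives
$$\frac{\pi}{\sqrt{2x}}\le\operatorname{inj}\le\frac{4\pi}{\sqrt{2x}} .$$
So $(\star)$ fails for $x>16$, and the lower bound of Theorem C has the right order as $x\to\infty$.

**The triangle inequality is not necessary.** The metric induced on the adjoint orbit of $\lambda\in\mathfrak t$ has $x_\alpha=\alpha(\lambda)^2$. Each normal vector is $H$-conjugate to some $\xi\in\mathfrak t$, with principal curvatures $-\alpha(\xi)/\alpha(\lambda)$. All normal curvatures are thus at most $1/r(g)$. The Gauss equation, Fenchel's theorem and Klingenberg's lemma then give $(\star)$.

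**What remains open.** I have not determined the exact set of metrics satisfying $(\star)$. In particular, I do not know whether the inequalities $x_{\alpha+\beta}\le x_\alpha+x_\beta$ suffice in every Lie type. All the metrics in Theorem B satisfy them.
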